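\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\height}{\mathrm{Ht}}
\newcommand{\Nm}{\mathbf{N}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof that 100\% of odd hyperelliptic Jacobians\\ have no small rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Laga and Thorne proved a lower bound for the heights of the nonzero rational points on almost all Jacobians of the curves
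\[ y^2 = x^{2g+1} + c_2 x^{2g-1} + \dots + c_{2g+1}. \]
We give an elementary proof of their theorem, which also saves a power in the number of exceptions. It rests on Minkowski's second theorem and on counting integer matrices in a box.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Context.} Fix $g \geq 1$, and put
\[ n = 2g+1, \qquad d = 2 + 3 + \dots + n = \tfrac12 n(n+1) - 1. \]
For $f = x^n + c_2 x^{n-2} + \dots + c_n \in \Z[x]$, set $\height(f) = \max_i |c_i|^{1/i}$. Write $\cF(X)$ for the set of such $f$ with $\height(f) < X$ and discriminant $\Delta(f) \neq 0$. Each of them defines a genus $g$ curve $y^2 = f(x)$ with one point $P_\infty$ at infinity. We denote its Jacobian by $J_f$.

A nonzero point $P \in J_f(\Q)$ is the class of exactly one divisor $P_1 + \dots + P_m - mP_\infty$ in which $1 \leq m \leq g$ and the $P_i$ are affine points, no two of them exchanged by $y \mapsto -y$. The integer $m$ is the Mumford degree of $P$. The polynomial $\prod_i (x - x(P_i))$ has rational coefficients. Let $U_P \in \Z[x]$ be a primitive scalar multiple of it, and define
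\[ h^\dagger(P) = \log H(U_P), \]
where $H$ denotes the largest absolute value of a coefficient. The only fact about Jacobians that we need is part of the Mumford representation \cite[Ch.~IIIa, \S\S 1--2]{Mumford}:
\begin{equation}\label{eq_mumford}
f \text{ is a square in } \Q[x]/(U_P).
\end{equation}

\paragraph{Results of this paper.} Our purpose is to give a short proof of the main theorem of \cite{LT}.

\begin{theorem}[Laga--Thorne]\label{thm_main}
For every $\epsilon > 0$,
\[ \lim_{X \to \infty} \frac{\# \{ f \in \cF(X) : \exists P \in J_f(\Q) - \{0\},\ h^\dagger(P) \leq (g-\epsilon) \log \height(f) \}}{\# \cF(X)} = 0. \]
\end{theorem}

The denominator has order of magnitude $X^d$, and we prove the following quantitative statement.

\begin{theorem}\label{thm_quantitative}
Let $0 < \epsilon \leq 1$. For all but $O_{g,\epsilon}(X^{d - \epsilon/(6g)})$ polynomials $f \in \cF(X)$, every nonzero $P \in J_f(\Q)$ satisfies
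\[ h^\dagger(P) > (2g - m - \epsilon) \log X, \]
where $m$ is the Mumford degree of $P$.
\end{theorem}

The case $m = 1$ also recovers \cite[Theorem 1.2]{LT}, which concerns rational points on the curves themselves.

\paragraph{Methods.} The guiding idea is that of Laga and Thorne: a point of small height produces a lattice with a short vector, and few polynomials admit such a lattice. We first replace $U_P$ by an \emph{irreducible} factor $U$. This preserves (\ref{eq_mumford}) and increases $H$ by at most a bounded factor. Writing $\omega$ for a root of $f$, we then argue in three steps.
\begin{itemize}
\item We write down an ideal $I \subset \Z[\omega]$ which behaves like a square root of $U(\omega)$. A computation of indices shows that $I$ is a lattice of covolume 1 for a natural norm. If $P$ has small height, then $U(\omega) \in I$ is short.
\item No nonzero vector of $I$ is extremely short, since $U$ would then be a constant times a square.
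\item Few $f$ admit a lattice whose shortest vector is short but not extremely short. Indeed, each such $f$ gives rise to many pairs of integral Gram matrices in a certain box, and each pair determines $f$.
\end{itemize}
Apart from (\ref{eq_mumford}) and basic algebra, we quote two classical results: Minkowski's second theorem, and the bound for the height of a factor of a polynomial.

\paragraph{Relation to existing results.} The only earlier proof of Theorem \ref{thm_main} for general $g$ that we know is the one in \cite{LT}; the sequel \cite{LTKummer} builds on it to treat other height functions. That proof has three substantial parts. One is a construction of integral orbits for $\mathrm{SO}_n$, prime by prime and by induction on the Mumford degree. We replace it by Proposition \ref{prop_ideal}. Another is a separate treatment of the points of $2J_f(\Q)$, using canonical plots and the estimates of Bhargava, Shankar and Wang for the $Q$-invariant \cite{BSW}. We replace it by Lemma \ref{lem_not_too_short}. The third is an equidistribution theorem, which relies on the orbit counts of Bhargava and Gross \cite{BG}. We replace it by Proposition \ref{prop_count}. No result of these papers is assumed here.

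Several ideas do come from earlier work. Our norm is the reduction covariant of \cite{Thorne, LT}. The length formula (\ref{eq_length}) appears in \cite[\S 4.2]{LT}, and the comparison of degrees that ends the proof of Lemma \ref{lem_not_too_short} is used in \cite[\S 6.2]{LT}. The link between square roots of principal ideals and symmetric matrices is developed in \cite{Wood, BG}. Geometrically, $I$ is the restriction to $y = 0$ of the ideal of a divisor on the model $y^2 = f(x)$ over $\Z$. Laga and Thorne make such a construction for curves of even degree in \cite{LTOdd}, by means of Grothendieck duality, and suggest that it should work in odd degree too. That paper also works with pairs of symmetric matrices. Our count may be viewed as a discrete form of the averaging and cusp estimates in \cite[\S 10]{BG}. For other inequalities between successive minima that come from multiplication in a number field, see \cite{Vemulapalli}.

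\paragraph{Structure of this paper.} The lattices are introduced in \S \ref{sec_prelim}, counted in \S \ref{sec_count}, and attached to points in \S \ref{sec_construction}. In \S \ref{sec_family} we discard a sparse set of polynomials, and in \S \ref{sec_heights} we deduce both theorems. Throughout, $X \geq 2$, and implied constants depend at most on $g$ and $\epsilon$.

\section{Preliminaries}\label{sec_prelim}

\subsection{Balanced pairs}

The complex roots $\omega_1, \dots, \omega_n$ of any $f \in \cF(X)$ satisfy
\begin{equation}\label{eq_roots}
|\omega_i| \leq 2X,
\end{equation}
because $\sum_{k \geq 2} |c_k z^{-k}| < 1$ when $|z| > 2X$. Suppose now that $f$ is irreducible. Let $K = \Q[x]/(f)$, let $\omega \in K$ be the image of $x$, and let $\cO = \Z[\omega]$. We write $\sigma_i : K \to \bC$ for the embedding with $\sigma_i(\omega) = \omega_i$, and $\tr$, $\Nm$ for the trace and norm of $K/\Q$. Comparing coefficients of $x^{2g}$ in the Lagrange interpolation formula gives Euler's identity:
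\begin{equation}\label{eq_euler}
\tr\big( Z(\omega)/f'(\omega) \big) = \text{the coefficient of $x^{2g}$ in $Z$} \qquad (Z \in \Q[x],\ \deg Z \leq 2g).
\end{equation}

\begin{definition}
A \emph{balanced pair} $(I,u)$ for $f$ consists of an ideal $I \subset \cO$ and a nonzero element $u \in \cO$ such that $I^2 \subset u\cO$ and $[\cO : I]^2 = |\Nm(u)|$.
\end{definition}

Given a balanced pair, put $\xi = 1/(u f'(\omega))$ and define, for $v, w \in K$,
\[ (v,w) = \tr(\xi v w), \qquad \|v\|^2 = \sum_{i=1}^n |\sigma_i(\xi)| \, |\sigma_i(v)|^2. \]
The first is a nondegenerate symmetric bilinear form. It takes integer values on $I \times I$, by (\ref{eq_euler}) and the inclusion $I^2 \subset u\cO$. The second extends to a Euclidean norm on $K \otimes \R$. The Cauchy--Schwarz inequality and (\ref{eq_roots}) give
\begin{equation}\label{eq_basic}
|(v,w)| \leq \|v\| \, \|w\|, \qquad \|\omega v\| \leq 2X \|v\|.
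\end{equation}
For this norm, $I$ is a lattice of covolume 1. Indeed, if $e_1, \dots, e_n$ is a $\Z$-basis of $I$, then the square of the covolume is
\[ |\Nm(\xi)| \cdot |\det(\sigma_i(e_j))|^2 = \frac{[\cO:I]^2 \, |\Delta(f)|}{|\Nm(u)| \, |\Nm(f'(\omega))|} = 1. \]

\subsection{Successive minima}

Let $\lambda_1 \leq \dots \leq \lambda_n$ be the successive minima of $(I, \|\cdot\|)$. Thus $\lambda_i$ is the least $r$ such that $I$ contains $i$ linearly independent vectors of norm at most $r$. Minkowski's second theorem \cite[Ch.~VIII]{Cassels} says that the product of the successive minima of a Euclidean lattice equals its covolume, up to factors bounded in terms of the rank. Hence
\begin{equation}\label{eq_minkowski}
\lambda_1 \cdots \lambda_n \asymp 1.
\end{equation}

\begin{lemma}\label{lem_minima}
The successive minima of a balanced pair satisfy:
\begin{enumerate}
\item $1 \leq \lambda_i \lambda_{n+1-i} \ll 1$ for $1 \leq i \leq n$. In particular, $\lambda_{g+1} \asymp 1$.
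\item $\lambda_{i+1} \leq 2X \lambda_i$ for $1 \leq i < n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose linearly independent $b_1, \dots, b_n \in I$ with $\|b_i\| = \lambda_i$, and let $F_i$ be the $\Q$-span of $b_1, \dots, b_i$.

The dimensions of $F_i$ and $F_{n+1-i}$ add up to more than $n$, so these spaces are not orthogonal for $(\cdot,\cdot)$. Thus $(b_r, b_s)$ is a nonzero integer for some $r \leq i$ and $s \leq n+1-i$, and (\ref{eq_basic}) gives $\lambda_i \lambda_{n+1-i} \geq 1$. The product of these $n$ quantities is bounded by (\ref{eq_minkowski}), so each of them is bounded.

Since $K = \Q[\omega]$ is a field, no proper nonzero subspace is stable under $\omega$. So for $i < n$ there is $r \leq i$ with $\omega b_r \notin F_i$. The vectors $b_1, \dots, b_i, \omega b_r \in I$ are then linearly independent, and have norm at most $2X\lambda_i$.
\end{proof}

\section{Counting lattices with a short vector}\label{sec_count}

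\begin{proposition}\label{prop_count}
Let $0 < \delta \leq 1/(2g)$. The number of irreducible $f \in \cF(X)$ which admit a balanced pair with
\begin{equation}\label{eq_range}
(2X)^{1/2 - g} \leq \lambda_1 \leq X^{-\delta}
\end{equation}
is $O(X^{d-\delta} (\log X)^n)$.
\end{proposition}

\begin{proof}
Choose one such pair for each $f$, and sort the polynomials into classes according to the integers $\lfloor \log_2 \lambda_i \rfloor$, $1 \leq i \leq n$. By (\ref{eq_range}) and Lemma \ref{lem_minima}(1) we have $X^{-g} \ll \lambda_i \ll X^g$, so there are $O((\log X)^n)$ classes. Fix a nonempty class, with $M$ members. It suffices to show that $M \ll X^{d - \delta}$. From now on, $\lambda_1, \dots, \lambda_n$ denote the minima attached to one fixed member. For every member $f$, fix linearly independent vectors $b_1, \dots, b_n$ in its ideal $I$ with $\|b_i\| \leq 2\lambda_i$.

\medskip
\noindent\emph{Step 1: each polynomial gives many pairs of matrices.} Take a member $f$, an integer $0 \leq t \leq X$, and integers $0 \leq t_{ij} \leq \lambda_j/\lambda_i$ for $1 \leq i < j \leq n$. The vectors
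\[ v_j = b_j + \sum_{i<j} t_{ij} b_i \in I \]
form a $\Q$-basis of $K$, and $\|v_j\| \leq 2n\lambda_j$. Define symmetric integer matrices $A$ and $B$ by
\[ A_{ij} = (v_i, v_j), \qquad B_{ij} = (v_i, (\omega + t) v_j). \]
By (\ref{eq_basic}), their entries satisfy $|A_{ij}| \ll \lambda_i \lambda_j$ and $|B_{ij}| \ll X \lambda_i \lambda_j$.

We claim that $(A,B)$ determines $f$, $t$ and the $t_{ij}$. The matrix $A^{-1}B$ represents multiplication by $\omega + t$ in the basis $(v_j)$. Its trace is $nt$ and its characteristic polynomial is $f(x-t)$, so it determines $t$ and $f$. If two of our bases $(v_j)$, $(v_j')$ give the same matrix, then the $\Q$-linear map $K \to K$ sending $v_j$ to $v_j'$ commutes with $\omega$, and so is $K$-linear. It fixes $v_1 = b_1 = v_1'$, so it is the identity. This proves the claim.

Comparing the number of choices with the number of integer matrices obeying the bounds, we obtain
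\begin{equation}\label{eq_double_count}
M \cdot X \prod_{i<j} \frac{\lambda_j}{\lambda_i} \ll \prod_{i \leq j} \max(1, \lambda_i\lambda_j) \max(1, X\lambda_i\lambda_j).
\end{equation}

\medskip
\noindent\emph{Step 2: cancellation.} Put $\phi(z) = \min(1,z)$, so that $\max(1,z) = z/\phi(z)$. We have $\prod_{i \leq j} \lambda_i\lambda_j \asymp 1$ by (\ref{eq_minkowski}), and there are $d+1$ pairs $i \leq j$. The right-hand side of (\ref{eq_double_count}) is therefore
\[ \asymp X^{d+1} \prod_{i \leq j} \phi(\lambda_i\lambda_j)^{-1} \phi(X\lambda_i\lambda_j)^{-1}. \]
On the left-hand side we use $1/\lambda_j \asymp \lambda_{n+1-j}$, which gives
\[ \prod_{i<j} \frac{\lambda_i}{\lambda_j} = \prod_{i,j=1}^n \phi(\lambda_i/\lambda_j) \asymp \prod_{i,j=1}^n \phi(\lambda_i\lambda_j) = \prod_{i \leq j} \phi(\lambda_i\lambda_j) \prod_{i<j} \phi(\lambda_i\lambda_j). \]
Substituting both estimates into (\ref{eq_double_count}), we find
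\begin{equation}\label{eq_product}
M \ll X^d \, \frac{\prod_{i<j} \phi(\lambda_i\lambda_j)}{\prod_{i \leq j} \phi(X\lambda_i\lambda_j)} = X^d \prod_{1 \leq i \leq j < n} \frac{\phi(\lambda_i\lambda_{j+1})}{\phi(X\lambda_i\lambda_j)}.
\end{equation}
The equality holds because $\lambda_i\lambda_n \geq \lambda_1\lambda_n \geq 1$, so that $\phi(X\lambda_i\lambda_n) = 1$.

\medskip
\noindent\emph{Step 3: one factor is small.} Every factor of the last product is at most 2, by Lemma \ref{lem_minima}(2). By Lemma \ref{lem_minima}(1) and the lower bound in (\ref{eq_range}), we have $\lambda_{g+1}/\lambda_1 \ll X^{g - 1/2}$. Hence $\lambda_{k+1}/\lambda_k \ll X^{1 - 1/(2g)}$ for some $1 \leq k \leq g$. Since $\lambda_{k+1} \leq \lambda_{g+1} \ll 1$, the factor with $(i,j) = (1,k)$ satisfies
\[ \frac{\phi(\lambda_1\lambda_{k+1})}{\phi(X\lambda_1\lambda_k)} \leq \max\Big( \lambda_1\lambda_{k+1}, \frac{\lambda_{k+1}}{X\lambda_k} \Big) \ll \max\big(X^{-\delta}, X^{-1/(2g)}\big) = X^{-\delta}. \]
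So (\ref{eq_product}) gives $M \ll X^{d-\delta}$.
\end{proof}

\section{Construction of lattices}\label{sec_construction}

In this section $f \in \cF(X)$ is irreducible, and $U \in \Z[x]$ is a primitive irreducible polynomial with $1 \leq \deg U \leq g$ such that $f$ is a square in $\Q[x]/(U)$. We put $u = U(\omega)$, a nonzero element of $\cO$.

\begin{proposition}\label{prop_ideal}
There is an ideal $I \subset \cO$ containing $u$ such that $(I,u)$ is a balanced pair.
\end{proposition}

\begin{proof}
Let $\theta$ be a root of $U$ and let $S = \Z[\theta]$. By Gauss's lemma, $S \cong \Z[x]/(U)$. By hypothesis $f(\theta) = \beta^2$ for some $\beta \in \Q(\theta)$, and $\beta \neq 0$ because $U \nmid f$. Define
\[ I = \{ Z(\omega) : Z \in \Z[x],\ Z(\theta) \in \beta S \}. \]
This is an ideal of $\cO$ containing $u$. If $Z_1(\theta), Z_2(\theta) \in \beta S$, then $Z_1(\theta) Z_2(\theta) \in f(\theta) S$, so $Z_1 Z_2$ lies in the ideal $(f,U)$ of $\Z[x]$. Hence $I^2 \subset u\cO$.

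To compute $[\cO:I]$, consider the ring $S' = S + \beta S$. The map $\cO \to S'/\beta S'$ sending $Z(\omega)$ to $Z(\theta)$ is well defined and surjective. Its kernel is $I$: if $Z(\theta)$ lies in $\beta S' = \beta S + f(\theta) S$, then we can subtract a multiple of $f$ from $Z$ to arrange that $Z(\theta) \in \beta S$. Thus $[\cO : I] = [S' : \beta S']$.

Next, $[S':S]$ is finite. Indeed, choose an integer $q \geq 1$ with $q\beta \in S$. Multiplication by $q$ embeds $S'/S$ in $S/qS$. The latter is finite because, $U$ being primitive, $S/pS = \mathbb{F}_p[x]/(U)$ is finite for every prime $p$. We may therefore cancel $[S':S] = [\beta^2 S' : \beta^2 S]$ from the identity
\[ [S' : \beta^2 S'] \, [\beta^2 S' : \beta^2 S] = [S' : S] \, [S : \beta^2 S]. \]
Since $S/\beta^2 S \cong \Z[x]/(f,U) \cong \cO/u\cO$, we conclude that
\[ [\cO:I]^2 = [S' : \beta S']^2 = [S' : \beta^2 S'] = [S : \beta^2 S] = |\Nm(u)|. \qedhere \]
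\end{proof}

By the definition of the norm, the vector $u \in I$ satisfies
\begin{equation}\label{eq_length}
\|u\|^2 = \sum_{i=1}^n \frac{|U(\omega_i)|}{|f'(\omega_i)|}.
\end{equation}
This will give the upper bound in (\ref{eq_range}). The next lemma gives the lower bound.

\begin{lemma}\label{lem_not_too_short}
Let $I$ be as in Proposition \ref{prop_ideal}. If $\|u\| \leq 1$, then $\lambda_1 \geq (2X)^{1/2-g}$.
\end{lemma}

\begin{proof}
Suppose that $w \in I$ is nonzero and $\|w\| < (2X)^{1/2-g}$. For any nonzero $v \in I$ we can write $vw/u = Z(\omega)$, where $Z \in \Z[x]$ is nonzero of degree $e \leq 2g$. By (\ref{eq_euler}), the leading coefficient of $Z$ equals $(\omega^{2g-e} v, w)$. So (\ref{eq_basic}) gives
\[ 1 \leq (2X)^{2g-e} \|v\| \, \|w\|. \]
For $v = w$ this forces $e = 0$, so $w^2 = cu$ for a nonzero integer $c$. For $v = u$ it forces $e \leq g$, so $w = Z(\omega)$ with $\deg Z \leq g$. The polynomial $Z^2 - cU$ then has degree less than $n$ and vanishes at $\omega$. Hence $Z^2 = cU$, which is impossible as $U$ is irreducible.
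\end{proof}

\section{A density 1 family}\label{sec_family}

Fix $0 < \epsilon \leq 1$. Let $\cF_\epsilon(X)$ be the set of irreducible $f \in \cF(X)$ such that $|f'(\omega_i)| \geq X^{2g - \epsilon/2}$ for all $i$.

\begin{lemma}\label{lem_family}
As $X \to \infty$, we have $\#\cF(X) \asymp X^d$ and $\#(\cF(X) - \cF_\epsilon(X)) \ll X^{d - \epsilon/(4g)}$.
\end{lemma}

\begin{proof}
Fix $c_2, \dots, c_{n-1}$; there are $\asymp X^{d-n}$ choices. This fixes the roots $\gamma_1, \dots, \gamma_{2g}$ of $f'$, and
\[ \prod_{i=1}^n |f'(\omega_i)| = |\Delta(f)| = n^n \prod_{k=1}^{2g} |f(\gamma_k)| = n^n \prod_{k=1}^{2g} |c_n - z_k| \]
for complex numbers $z_k$ independent of $c_n$. At most $2g$ values of $c_n$ give $\Delta(f) = 0$, which proves the first assertion.

By (\ref{eq_roots}), we always have $|f'(\omega_i)| \leq (4X)^{2g}$. If one of these numbers is less than $X^{2g - \epsilon/2}$, then $|\Delta(f)| \ll X^{2gn - \epsilon/2}$, and so $|c_n - z_k| \ll X^{n - \epsilon/(4g)}$ for some $k$. In total this accounts for $O(X^{d - \epsilon/(4g)})$ polynomials.

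Finally, a reducible $f$ is a product of monic integer polynomials of degrees $k$ and $n-k$, for some $0<k<n$, whose roots obey (\ref{eq_roots}). The number of such products is
\[ \ll X^{k(k+1)/2 + (n-k)(n-k+1)/2} = X^{d + 1 - k(n-k)} \leq X^{d-1}. \qedhere \]
\end{proof}

\section{Lower bounds for heights}\label{sec_heights}

\begin{proof}[Proof of Theorem \ref{thm_quantitative}]
We may assume that $X$ is large in terms of $g$ and $\epsilon$. By Lemma \ref{lem_family}, it is enough to count the $f \in \cF_\epsilon(X)$ for which some nonzero $P \in J_f(\Q)$, of Mumford degree $m$, has $H(U_P) \leq X^{2g-m-\epsilon}$.

Given such $f$ and $P$, let $U \in \Z[x]$ be a primitive irreducible factor of $U_P$. By (\ref{eq_mumford}), it satisfies the hypotheses of \S \ref{sec_construction}. Any factor $U$ in $\Z[x]$ of a polynomial $U_P$ of degree $m$ satisfies
\[ H(U) \leq 2^m \sqrt{m+1} \, H(U_P), \]
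by the usual comparison of $H$ with the Mahler measure \cite[\S 1.6]{BombieriGubler}. Therefore $|U(\omega_i)| \ll X^m H(U_P) \leq X^{2g - \epsilon}$ for all $i$.

Let $(I,u)$ be the balanced pair of Proposition \ref{prop_ideal}. Since $f \in \cF_\epsilon(X)$, formula (\ref{eq_length}) gives $\|u\|^2 \ll X^{-\epsilon/2}$. Put $\delta = \epsilon/(5g)$. As $X$ is large and $u \in I$ is nonzero, we have $\lambda_1 \leq \|u\| \leq X^{-\delta}$. Lemma \ref{lem_not_too_short} now shows that (\ref{eq_range}) holds. By Proposition \ref{prop_count}, the number of such $f$ is
\[ \ll X^{d - \epsilon/(5g)} (\log X)^n \ll X^{d - \epsilon/(6g)}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Every $f \in \cF(X)$ has $1 \leq \height(f) < X$. Decreasing $\epsilon$ can therefore only enlarge the set being counted, and we may assume that $\epsilon \leq 1$. For $m \leq g$ we then have
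\[ (g - \epsilon) \log \height(f) \leq (2g - m - \epsilon) \log X. \]
By Theorem \ref{thm_quantitative} and Lemma \ref{lem_family}, the ratio in Theorem \ref{thm_main} is $O(X^{-\epsilon/(6g)})$, which tends to $0$.
\end{proof}

\end{document}
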